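\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newcommand{\Tr}{\mathrm{Tr}_{can}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\title{Quantum group equivariant star products on $G/L$\\ and the canonical trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact semisimple group and $L$ a connected subgroup of maximal rank. We calculate the canonical trace of every $U_q(\g)$-equivariant star product on $G/L$ with real Poisson bracket, on every open symplectic leaf and to all orders in $\hbar$. This covers all flag manifolds and all even spheres. When the bracket is symplectic we also obtain the characteristic class. For the $q$-deformation of the Alekseev--Lachowska product the class does not depend on $q$.
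\end{abstract}

\section{Introduction}
A star product on a symplectic manifold has a characteristic class $\theta$ and a canonical trace. The two are related by the index theorem of Fedosov, Nest and Tsygan \cite{Fed,NT}. Both are defined by comparison with the Moyal product, which makes them hard to calculate for a product constructed by other means.

Matsubara and Stenmark \cite{MS} carried out the calculation for the invariant product on $S^2$. They found $\Tr(1)=1+r/\hbar$ and $\theta=\omega/2\pi\hbar+c_1/2$. Calaque and N\"af \cite{CN} extended this to the Alekseev--Lachowska products \cite{AL} on semisimple coadjoint orbits, and obtained Weyl's dimension formula for $\Tr(1)$ in the compact case. All these products are invariant and have separation of variables. For products with the latter property, Karabegov \cite{Kar} had described the class and the trace density in general.

Homogeneous spaces carry a larger family of star products, whose symmetry is a quantum group. They exist for all Poisson homogeneous structures on spaces $G/L$ of maximal rank \cite{DGS,DO}, and on flag manifolds there are explicit formulas \cite{DM,EEM}. They are not $G$-invariant, they do not come with a separation of variables, and their brackets may degenerate. The results above do not apply to them. To our knowledge their canonical traces and classes have not been calculated.

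We do this here, using only the symmetry. Proposition \ref{main} states that on each open leaf
\begin{equation}\label{intro}
\Tr(f)=\prod_{\alpha>0}\frac{q^{(\rho_L,\alpha)}-c^\alpha q^{-(\rho_L,\alpha)}}{q^{(\rho,\alpha)}-q^{-(\rho,\alpha)}}\ \int f\star a_\rho^{-1}\,dm .
\end{equation}
Here $dm$ is the invariant probability measure, conjugation by the function $a_\rho$ is the action of $K_{-2\rho}$, and the formal numbers $c^\alpha$ are read off from a commutation relation. In the symplectic case we show that $c^\alpha=q^{-2(\theta,\alpha)}$, which determines $\theta$ (Proposition \ref{class}). We then evaluate $\theta$ for the products of \cite{DM,EEM}. The formulas of \cite{MS}, and those of \cite{CN} for compact groups, are the limit $q\to1$ of ours.

The idea of comparing with the Moyal product at a ``north pole'' comes from \cite{MS}. Writing an invariant integral as a weighted \emph{operator} trace is well known for particular quantum spaces \cite{RY,KW}. Our task is to find the normalization that the Moyal product imposes on an arbitrary equivariant star product.

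The paper has two parts. Section 2 describes the products, and Section 3 treats the trace and the class. One fact about the Poisson bracket is proved in the appendix.

\section{The Star Products}
Let $G$ be a compact simply connected Lie group with maximal torus $T$ and complexified Lie algebra $\g$. Let $R\supset R^+$ be the roots and positive roots, $\alpha_i$ the simple roots, $\varpi_i$ the fundamental weights, $P\supset P^+$ the weights and dominant weights, and $W$ the Weyl group. Short roots have $(\alpha,\alpha)=2$. For a tuple $c=(c_i)$ and $\beta=\sum n_i\alpha_i$ we write $c^\beta=\prod c_i^{n_i}$.

Let $L\supset T$ be a closed connected subgroup, with roots $R_L$ and Weyl group $W_L$. Put $M=G/L$, $o=eL$ and $\dim M=2n$. Let $R_M=R^+\setminus R_L$, and let $\rho,\rho_L,\rho_M$ be the half sums of $R^+,R_L^+,R_M$. The $T$-fixed points of $M$ are the $wL$, $w\in W$.

Fix a real number $s>0$, and put $q=e^{s\hbar}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The quantum group $U=U_q(\g)$ has generators $E_i,F_i,h_\nu$, where $h_\nu$ acts on vectors of weight $\beta$ by $(\nu,\beta)$. With $K_\nu=q^{h_\nu}$ and $K_i=K_{\alpha_i}$, our conventions are those of \cite{Jan}:
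\begin{gather*}
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad S^2(u)=K_{-2\rho}uK_{2\rho},\\
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\end{gather*}
There is an algebra isomorphism $U\cong U(\g)[[\hbar]]$ which is the identity modulo $\hbar$ and on the $h_\nu$ \cite{Dr}. Through it $U$ acts on $C^\infty(M)[[\hbar]]$ by differential operators.

\begin{defi}
An equivariant star product on $M$ is a bidifferential star product such that $[f,g]_\star=i\hbar\,\pi(df,dg)+O(\hbar^2)$ for a real bivector $\pi$, and
$u(f\star g)=u_{(1)}f\star u_{(2)}g$ for all $u\in U$.
\end{defi}
From now on $\star$ is any such product. It is $T$-invariant, since the $h_\nu$ are primitive. The appendix shows that $\pi$ is real analytic and is nondegenerate at some $T$-fixed point.

Let $\mathcal R=\bigoplus_V\mathcal R_V$ be the algebra of representative functions on $M$, split into isotypic components, and let $\A=\bigoplus_V\mathcal R_V[[\hbar]]$. By equivariance $\A$ is closed under $\star$. Its elements have analytic coefficients, so an identity in $\A$ holds on $M$ once it holds on a nonempty open set.

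The main explicit example is the product $\star_\Lambda$ of \cite{DM,EEM}. Here $\Lambda=\eta/\hbar$, where $\eta$ is a real dominant vector with stabilizer $L$. As in \cite{AL}, the product is obtained by inverting the Shapovalov pairing of a generalized Verma module, now over $U$. We need one property of it: $\A[\hbar^{-1}]$ is equivariantly isomorphic to the algebra of locally finite endomorphisms of that module, see \cite[Section 7]{EEM} and \cite[Section 3]{KST}. We label the product so that the module has the central character of lowest weight $-\Lambda$, or equivalently of highest weight $-w_0\Lambda$.

For an invariant product $dm$ is a trace density. Here we have instead the usual modular property of a quantum Haar integral.
\begin{prop}\label{twist}
$\int f\star g\,dm=\int g\star K_{-2\rho}f\,dm$ for all $f,g\in C^\infty(M)$.
\end{prop}
\emph{Proof.} The pairing $(f,g)=\int f\star g\,dm$ on $\A$ satisfies $(uf,g)=(f,S(u)g)$. It therefore pairs $\mathcal R_V[[\hbar]]$ only with $\mathcal R_{V^*}[[\hbar]]$, and does so perfectly, as one sees modulo $\hbar$. Hence $(f,g)=(g,\sigma f)$ for a unique map $\sigma=1+O(\hbar)$.

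Associativity shows that $\sigma$ is an automorphism, and invariance gives $\sigma u=S^2(u)\sigma$. So the automorphism $K_{2\rho}\sigma$ commutes with $U$. If it were not the identity, the lowest order term of $K_{2\rho}\sigma-1$ would be a nonzero invariant derivation of $\mathcal R$, that is, an invariant vector field. There is none, since $T$ fixes no nonzero tangent vector at $o$. Thus $\sigma=K_{-2\rho}$, and the claim follows because $\mathcal R$ is dense in $C^\infty(M)$.$\qquad\square$

\section{The Canonical Trace and the Characteristic Class}
On a small ball $B$ in a symplectic manifold there is an equivalence $\F$ from a given star product to the Moyal product $\star_m$. For $f$ supported in $B$, the canonical trace is
\[
\Tr(f)=\frac1{(2\pi\hbar)^n}\int_B\F f\;\frac{\omega^n}{n!}.
\]
These local functionals do not depend on $\F$ and patch together. Globally, the product is equivalent to a Fedosov product with some Weyl curvature $\omega_\hbar=\omega+O(\hbar)$. The characteristic class is $[\omega_\hbar]/2\pi\hbar$, and it classifies the product up to equivalence. We use the following known facts.

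\begin{thm}[\cite{Fed,NT,GR1}]\label{std}
On a connected symplectic manifold, central elements are constant, and every trace on compactly supported functions is a constant multiple of $\Tr$. On a ball, every $\C[[\hbar]]$-linear derivation is of the form $\hbar^{-1}\ad f$.
\end{thm}
\begin{thm}[\cite{BBG}, {\cite[Theorem 6.2]{GR2}}]\label{fed}
A $T$-invariant star product on a symplectic manifold is $T$-equivariantly equivalent to the Fedosov product of any invariant symplectic connection and any invariant form $\omega_\hbar$ representing its class. Suppose that a generator $X$ of the action has Hamiltonian $H$, with $dH=\iota_X\omega$. Then its quantum Hamiltonian $J=H+O(\hbar)$ for that Fedosov product satisfies $dJ=\iota_X\omega_\hbar$.
\end{thm}

In \cite{MS} the class is obtained from the index theorem $\Tr(1)=\int e^\theta\hat A$. One number is not enough when $\dim H^2(M)>1$, and our leaves need not be compact. We will instead integrate a family of functions $a_\mu$ in two ways: exactly, using the symmetry, and asymptotically, using the Moyal product.

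\subsection{Transforming the Product near a Fixed Point}
Take a fixed point where $\pi$ is nondegenerate. After conjugating $L$ we may assume that it is $o$. By the equivariant Darboux theorem and Theorem \ref{fed}, there is a $T$-equivariant equivalence $\F$ to $\star_m$ on an invariant ball $B$ around $o$. We use complex Darboux coordinates $z_\alpha$ of weight $\alpha\in R_M$, with
\[
[\bar z_\alpha,z_\alpha]_{\star_m}=\epsilon_\alpha\hbar,\qquad\epsilon_\alpha=\pm1 .
\]
Define
\begin{equation}\label{k}
k_\nu=\F^{-1}\exp_{\star_m}\Big(s\sum_{\alpha\in R_M}\epsilon_\alpha(\nu,\alpha)|z_\alpha|^2\Big),\qquad k_i=k_{\alpha_i},\qquad a_\mu=k_{-2\mu}.
\end{equation}
Then $k_\nu\star k_{\nu'}=k_{\nu+\nu'}$ and $K_\nu g=k_\nu\star g\star k_\nu^{-1}$ on $B$. The other generators are inner as well. Until the end of the proof of Proposition \ref{moments} we omit the symbol $\star$.

\begin{prop}\label{inner}
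There are $e_i,f_i\in\hbar^{-1}C^\infty(B)[[\hbar]]$ of weights $\alpha_i,-\alpha_i$, and formal numbers $c_i\in\C[[\hbar]]$, such that
\begin{gather}
E_ig=e_ig-k_igk_i^{-1}e_i,\qquad F_ig=[f_i,g]k_i,\label{act}\\
[e_i,f_j]=\delta_{ij}\frac{c_ik_i-k_i^{-1}}{q_i-q_i^{-1}}.\label{ef}
\end{gather}
\end{prop}
\emph{Proof.} The maps $g\mapsto k_i^{-1}(E_ig)$ and $g\mapsto(F_ig)k_i^{-1}$ are derivations. Theorem \ref{std} gives (\ref{act}), and averaging over $T$ gives the weights. Put $X=[e_i,f_j]$. From (\ref{act}),
\[
[E_i,F_j]g=k_i[k_i^{-1}X,g]k_j,\qquad (K_i-K_i^{-1})g=-k_i[k_i^{-2},g]k_i .
\]
Hence $k_i^{-1}X+\delta_{ij}k_i^{-2}/(q_i-q_i^{-1})$ is central, and so is a constant in $\hbar^{-1}\C[[\hbar]]$. For $i\ne j$ it has nonzero weight and vanishes. For $i=j$ it defines $c_i/(q_i-q_i^{-1})$.$\qquad\square$

\medskip
The $c_i$ may vanish, as in the degenerate quantized enveloping algebras of \cite{DN}. We write $g^0$ for the term of order $\hbar^0$ in $g$, and put
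\[
y_i=c_i^0,\qquad x_i=c_iq^{-2(\rho_L,\alpha_i)},\qquad n_\mu(x)=\sum_\beta\dim V_\mu[\mu-\beta]\;x^\beta .
\]
Here $V_\mu$ is the irreducible module with highest weight $\mu$ and unit highest weight vector $v_\mu$. We use the same symbol for the corresponding $U$-module.

\begin{prop}\label{moments}
For $\mu\in P^+$ the function $a_\mu$ extends to an element of $\A$, and
\begin{align}
\int_Ma_\mu\,dm&=q^{2(\mu,\rho_L)}\,n_\mu(x)\big/\tr_{V_\mu}K_{2\rho},\label{int}\\
a_\mu^0(gL)&=\sum_\beta y^\beta\,\|(g^{-1}v_\mu)_{\mu-\beta}\|^2,\qquad g\in G,\label{lead}
\end{align}
where the subscript $\mu-\beta$ denotes a weight component.
\end{prop}
\emph{Proof.} \emph{Extension.} Let $m=(\mu,\alpha_i^\vee)$. By (\ref{act}),
\begin{align*}
E_i(e_i^ja_\mu)&=(1-q_i^{2j-2m})\,e_i^{j+1}a_\mu,\\
F_i(f_i^jk_i^ja_\mu)&=(1-q_i^{2m-2j})\,f_i^{j+1}k_i^{j+1}a_\mu .
\end{align*}
So $a_\mu$ has weight zero and is killed by $E_i^{m+1}$ and $F_i^{m+1}$. These are the defining relations of the generator $v_\mu^*\otimes v_\mu$ of $V_\mu^*\otimes V_\mu$ over $\C((\hbar))$ \cite[23.3.6]{Lus}. The same vector generates modulo $\hbar$, hence over $\C[[\hbar]]$. We obtain a $U$-linear map
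\[
\varphi:V_\mu^*\otimes V_\mu\to C^\infty(B)[[\hbar]],\qquad\varphi(v_\mu^*\otimes v_\mu)=a_\mu .
\]
Identify the source with $N[[\hbar]]$, where $N$ is the classical tensor product. Each coefficient of $\varphi$ is then a $\g$-map $N\to C^\infty(B)$. Such a map sends $v$ to the function $gL\mapsto l(g^{-1}v)$, where $l$ is its value at $o$. As $L$ is connected, $l$ is $L$-invariant and this function is defined on all of $M$. Thus $\varphi$ takes values in $\A$.

\emph{A vacuum functional.} Write the Taylor series of $\F g$ at $o$ as a series of Moyal monomials, with all $z_\alpha$ to the left of all $\bar z_\alpha$. Let $\langle g\rangle$ be the constant term. Then $\langle g\rangle=g(o)+O(\hbar)$, and
\begin{equation}\label{vac}
\langle1\rangle=1,\qquad\langle e_ig\rangle=\langle gf_i\rangle=0,\qquad\langle gk_\nu\rangle=\kappa^\nu\langle g\rangle,
\end{equation}
with $\kappa^\nu=q^{(\nu,\rho_M)}$. Indeed, a monomial of weight $\alpha_i$ contains some $z_\alpha$, one of weight $-\alpha_i$ contains some $\bar z_\alpha$, and $\epsilon_\alpha|z_\alpha|^2=\epsilon_\alpha z_\alpha\star_m\bar z_\alpha+\hbar/2$. We claim that
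\begin{equation}\label{diag}
\langle\varphi(v^*\otimes v)\rangle=\kappa^{2\beta-2\mu}\,c^\beta\,v^*(v)\qquad\text{for $v$ of weight }\mu-\beta .
\end{equation}
It suffices to compare the two sides on $u(v_\mu^*\otimes v_\mu)$, where $u$ is a word in the $E_i$ and $F_i$. The number $\langle ua_\mu\rangle$ can be calculated from the weights and (\ref{act}), (\ref{ef}), (\ref{vac}) alone. It is a universal polynomial in $c_i$ and $\kappa^{\pm\varpi_i}$ over $\C((\hbar))$. We may therefore check (\ref{diag}) in any family of algebras obeying the same rules, provided that the parameters $(c,\kappa)$ are Zariski dense.

Take the quantum group over $\C((\hbar))$ itself, with its adjoint action. Let $b,t$ be arbitrary characters of $P$. Put $k_\nu=b^\nu K_\nu$, $e_i=E_i$ and $f_i=b^{-\alpha_i}F_i$. Let $\langle\cdot\rangle$ vanish on $E_iU+UF_i$ and send $K_\nu$ to $t^\nu$. The rules hold with $c_i=b^{-2\alpha_i}$ and $\kappa=bt$, which is a dense set of parameters.

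Let $Q=\Theta\,q^{-h\otimes h}$, where $\Theta=1+\cdots\in U^-\hat\otimes U^+$ is the quasi-$R$-matrix and $h\otimes h$ acts by the inner product of the weights. Then $\Delta(u)Q=Q\Delta^{op}(u)$ \cite[Chapter 7]{Jan}, so $QQ_{21}$ commutes with $\Delta(U)$. This gives the standard equivariant map (compare \cite{Dr,JL})
\[
\Phi:V_\mu^*\otimes V_\mu\to U,\qquad\Phi(v^*\otimes v)=(v^*\otimes1)\,QQ_{21}\,(v\otimes1).
\]
Only the constant terms of $\Theta$ and $\Theta_{21}$ contribute to $\Phi(v_\mu^*\otimes v_\mu)$ and to $\langle\Phi(v^*\otimes v)\rangle$. These are therefore $K_{-2\mu}$ and $t^{2\beta-2\mu}v^*(v)$. So $\varphi=b^{-2\mu}\Phi$ in this model, and (\ref{diag}) follows.

\emph{Conclusion.} Modulo $\hbar$, equation (\ref{diag}) gives the functional $l$, and hence (\ref{lead}). By Schur's lemma, $\int\varphi(v^*\otimes v)\,dm=v^*(v)\int a_\mu\,dm$. For dual bases $v_j,v_j^*$ the vector $\sum v_j^*\otimes K_{2\rho}v_j$ is invariant. Its image under $\varphi$ is a constant, on which $\int dm$ and $\langle\cdot\rangle$ agree. With (\ref{diag}) this gives (\ref{int}).$\qquad\square$

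\medskip
By analyticity and the density of $\mathcal R$, the identities
\begin{equation}\label{glob}
a_\mu\star a_\nu=a_{\mu+\nu},\qquad a_\mu\star g=(K_{-2\mu}g)\star a_\mu
\end{equation}
hold on all of $M$. The functions $a_\mu^0$ are real, and so are the numbers $y_i=a^0_{\varpi_i}(s_{\alpha_i}L)$.

\begin{defi}
A north pole is a $T$-fixed point at which $\pi$ is nondegenerate and all $\epsilon_\alpha=1$.
\end{defi}
\begin{prop}\label{leaves}
The open leaves are the components of the dense set $\{a_\rho^0\neq0\}$. Each contains a north pole, and on each $\Tr(f)=d\int f\star a_\rho^{-1}dm$ for some constant $d$. If $o$ is a north pole, then
\begin{equation}\label{y}
y^\alpha=1\quad(\alpha\in R_L^+),\qquad y^\alpha<1\quad(\alpha\in R_M).
\end{equation}
\end{prop}
\emph{Proof.} By Proposition \ref{twist} and (\ref{glob}), $\int f\star a_\rho^{-1}dm$ is a trace wherever $a_\rho^0\ne0$. On $B$ it is proportional to $\Tr$. Comparing leading terms, the contraction of $\pi^n$ with $dm$ is a nonzero constant times $a_\rho^0$ on $B$, and hence on $M$. This identifies the open leaves, and Theorem \ref{std} gives the constant $d$ on each.

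By (\ref{glob}), $\log|a_\mu^0|$ is a multiple of a Hamiltonian for $ih_\mu$. For regular $\mu$ its critical points are therefore the $T$-fixed points. The function $|a_\rho^0|$ vanishes on the boundary of an open leaf, so it has a maximum at a fixed point inside. By the normal form (\ref{k}) at that point, all $\epsilon_\alpha$ equal $1$ there.

Finally, move $o$ by the rotations in the subgroup $SU(2)_\alpha$ belonging to $\alpha\in R^+$. Formula (\ref{lead}) becomes
\begin{equation}\label{circle}
a_\mu^0=(\cos^2\tau+y^\alpha\sin^2\tau)^{(\mu,\alpha^\vee)} .
\end{equation}
For $\alpha\in R_L^+$ the point does not move. For $\alpha\in R_M$ and $\mu=\rho$ there is a nondegenerate maximum at $\tau=0$. This proves (\ref{y}).$\qquad\square$

\subsection{The Canonical Trace Density}
It remains to find $d$. Given an open leaf, we take a north pole in it as the base point $o$, and define $a_\rho$ and $c_i$ there by (\ref{k}) and (\ref{ef}).

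\begin{prop}\label{main}
Let $\star$ be any equivariant star product on $G/L$. Then $c^\alpha=1$ for $\alpha\in R_L^+$, and for $f$ compactly supported in the open leaf through $o$,
\begin{equation}\label{d}
\Tr(f)=d\int f\star a_\rho^{-1}\,dm,\qquad
d=\prod_{\alpha\in R^+}\frac{q^{(\rho_L,\alpha)}-c^\alpha q^{-(\rho_L,\alpha)}}{q^{(\rho,\alpha)}-q^{-(\rho,\alpha)}}.
\end{equation}
\end{prop}
\emph{Proof.} Let $\lambda=\sum\lambda_i\varpi_i$ with positive integers $\lambda_i$, and put $Z(\lambda)=\int a_{\lambda-\rho}\,dm$.

\emph{Step 1: the exact value.} By (\ref{y}) there is a formal vector $\xi=O(\hbar)$ with $x^\alpha=e^{-(\xi,\alpha)}$ for $\alpha\in R_L^+$. Put
\[
\psi(\nu)=\sum_{u\in W_L}\det(u)\,e^{-(\xi,\nu-u\nu)}\Big/\prod_{\alpha\in R_L^+}(1-e^{-(\xi,\alpha)}).
\]
This quotient is a power series in $\xi$ whose coefficients are polynomials in $\nu$, so it makes sense even if the denominator vanishes. We have $\psi(\rho_L)=1$, and $e^{(\xi,\nu)}\psi(\nu)$ is antisymmetric under $W_L$.

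Let $W^1$ consist of the $w\in W$ for which $w\rho$ is dominant for $L$. Weyl's character formula turns (\ref{int}) into
\begin{gather}
Z(\lambda)=A(\lambda)\sum_{w\in W^1}\det(w)\,x^{\lambda-w\lambda}\,\psi(w\lambda),\label{exact}\\
A(\lambda)=\frac{q^{-2(\lambda-\rho,\rho_M)}}{\prod_{\alpha\in R_M}(1-x^\alpha)}\prod_{\alpha\in R^+}\frac{1-q^{-2(\rho,\alpha)}}{1-q^{-2(\lambda,\alpha)}}.\nonumber
\end{gather}
The factors $1-x^\alpha$, $\alpha\in R_M$, are invertible by (\ref{y}).

We now work modulo a fixed but arbitrary power of $\hbar$, and take all $\lambda_i$ large. The terms with $y^{\rho-w\rho}=0$ then disappear. Each remaining term is $y^{\lambda-w\lambda}$ times a rational function of $\lambda$, whose denominator is a product of factors $(\lambda,\alpha)$.

\emph{Step 2: separating signs.} Induction on the order in $\hbar$, using $a_{\mu+\varpi_i}=a_\mu\star a_{\varpi_i}$, shows that
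\[
a_{\lambda-\rho}=p(\lambda)\prod_i(a^0_{\varpi_i})^{\lambda_i},
\]
where $p$ is a polynomial with coefficients in $C^\infty(M)[1/a_\rho^0]$. For a tuple of signs $\sigma$, let $M_\sigma$ be the set where each $a^0_{\varpi_i}$ has sign $\sigma_i$. With $\sigma^\lambda=\prod\sigma_i^{\lambda_i}$ we get
\[
Z(\lambda)=\sum_\sigma\sigma^\lambda Z_\sigma(\lambda),\qquad Z_\sigma(\lambda)=\int_{M_\sigma}p(\lambda)\prod_i|a^0_{\varpi_i}|^{\lambda_i}\,dm .
\]
Sort the terms of (\ref{exact}) in the same way, by the signs of $y^{\varpi_i-w\varpi_i}$. This gives a second expression $\sum\sigma^\lambda Z'_\sigma(\lambda)$.

For some $C$, the functions $Z_\sigma$ and $Z'_\sigma$ are holomorphic in the region $\mathrm{Re}\,\lambda_i>C$, and bounded there after division by $\prod C^{\lambda_i}\lambda_i^C$. A bounded holomorphic function on a half-plane which vanishes on a real arithmetic progression is zero. We apply this one variable at a time to $\sum_\sigma\sigma^\nu(Z_\sigma-Z'_\sigma)$, which vanishes for large $\lambda\in\nu+2P$. As $\nu$ is arbitrary, $Z_\sigma=Z'_\sigma$ for every $\sigma$. We only need the case $Z_+=Z'_+$, in which all signs are positive.

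\emph{Step 3: the north pole dominates.} Suppose that $w\notin W_L$ and that all $y^{\varpi_i-w\varpi_i}$ are positive. We claim that $y^{\lambda-w\lambda}<1$.

Let $I=\{i:y_i\ne0\}$. Then $w$ fixes $\varpi_i$ for $i\notin I$, so it lies in the Weyl group of the subsystem $R_I$ spanned by the $\alpha_i$, $i\in I$. In the maximal torus of the simply connected group with roots $R_I$, choose $t$ with $t^{\alpha_i}=\operatorname{sgn}y_i$. The hypothesis says that $w$ fixes $t$. For a simply connected group, the stabilizer of $t$ is generated by the reflections $s_\alpha$ with $t^\alpha=1$ \cite{St}. So $w$ lies in the Weyl group of $R'=\{\alpha\in R_I:y^\alpha>0\}$.

Write $|y_i|=e^{-(\zeta,\alpha_i)}$ for $i\in I$. By (\ref{y}), $\zeta$ is dominant for $R'$, with stabilizer $W_L$. Hence $\zeta-w^{-1}\zeta$ is a nonzero nonnegative combination of positive roots. So $(\zeta,\lambda-w\lambda)>0$, which proves the claim.

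Now replace $\lambda$ by $N\lambda$ and let $N\to\infty$. We write $\approx$ for equality up to an exponentially small error in each order of $\hbar$. The claim gives
\[
Z'_+(N\lambda)\approx A(N\lambda)\psi(N\lambda).
\]
It also applies to the integral. The function $a^0_\lambda$ vanishes on the boundary of $M_+$. Its critical points in $M_+$ are fixed points $w^{-1}L$, where it equals $y^{\lambda-w\lambda}$. So $a_\lambda^0<1$ on $\overline{M_+}\setminus\{o\}$.

\emph{Step 4: the Gaussian integral.} Let $\chi\in C_c^\infty(B)$ equal $1$ near $o$. By Step 3 and Proposition \ref{leaves},
\[
Z_+(N\lambda)\approx\int\chi\,a_{N\lambda-\rho}\,dm=d^{-1}\Tr\big((\chi\,a_{N\lambda-\rho})\star a_\rho\big)\approx d^{-1}\Tr(\chi\,a_{N\lambda}).
\]
In one degree of freedom Mehler's formula reads
\[
\exp_{\star_m}(-\tau|z|^2)=\frac{1}{\cosh(\tau\hbar/2)}\exp\Big(-\frac2\hbar\tanh\frac{\tau\hbar}2\;|z|^2\Big).
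\]
Its integral against $\omega/2\pi\hbar$ is $1/(2\sinh(\tau\hbar/2))$. By (\ref{k}),
\begin{equation}\label{gauss}
\Tr(\chi\,a_{N\lambda})\approx\prod_{\alpha\in R_M}\big(q^{N(\lambda,\alpha)}-q^{-N(\lambda,\alpha)}\big)^{-1}.
\end{equation}
In each order of $\hbar$, the two asymptotic values of $Z_+(N\lambda)$ are rational in $N$, so they are equal. Inserting $A$ we obtain
\begin{equation}\label{psi}
d\,\psi(\lambda)=q^{-2(\rho,\rho_M)}\,\frac{\prod_{\alpha\in R_M}(1-x^\alpha)\prod_{\alpha\in R_L^+}(1-q^{-2(\lambda,\alpha)})}{\prod_{\alpha\in R^+}(1-q^{-2(\rho,\alpha)})}.
\end{equation}
In each order this is a polynomial identity in $\lambda$, so it holds for all $\lambda$.

By (\ref{psi}), $q^{2(\rho_L,\lambda)}\psi(\lambda)$ is antisymmetric under $W_L$. So is $e^{(\xi,\lambda)}\psi(\lambda)$, and $\psi\ne0$. Hence $\xi-2s\hbar\rho_L$ is $W_L$-invariant. This means that $x^\alpha=q^{-2(\rho_L,\alpha)}$, or $c^\alpha=1$, for $\alpha\in R_L^+$. Setting $\lambda=\rho_L$ in (\ref{psi}) now gives
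\begin{equation}\label{d2}
d=q^{-2(\rho,\rho_M)}\prod_{\alpha\in R^+}\frac{1-x^\alpha}{1-q^{-2(\rho,\alpha)}},
\end{equation}
which is (\ref{d}).$\qquad\square$

\medskip
Another choice of $\F$ could only multiply the $k_\nu$ by constants, and (\ref{gauss}) forces these to be $1$. So $a_\rho$ and the $c_i$ depend only on the product and the north pole.

For $S^2$ we get $d=(1-c)/(q-q^{-1})$. For $S^{2n}=\mathrm{Spin}(2n+1)/\mathrm{Spin}(2n)$ with $n\ge2$, the set $R_L$ consists of the long roots. Then $c_i=1$ for $i<n$ and $c_n^2=1$, so $c_n=-1$ by (\ref{y}). The product in (\ref{d}) telescopes, and every equivariant star product on $S^{2n}$ has
\[
d=2\prod_{j=1}^n\frac1{q^{2j-1}-q^{1-2j}}.
\]

\subsection{The Class $\theta$}
Suppose now that $\pi$ is nondegenerate everywhere. Then $M_+=M$ and $0<y_i\le1$. We define a formal vector $\theta=\eta/\hbar+O(1)$, with $\eta$ real, by
\begin{equation}\label{theta}
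c_i=q^{-2(\theta,\alpha_i)}.
\end{equation}
By (\ref{y}), $\eta$ is dominant with stabilizer $L$, so $M$ is a flag manifold. By Proposition \ref{main}, $\theta$ is orthogonal to $R_L$.

The spheres $\Sigma_i=SU(2)_{\alpha_i}o$, $\alpha_i\in R_M$, form a basis of $H_2(M)$. We orient them by $\omega$ at $o$. We identify a vector $\nu\perp R_L$ with the class in $H^2(M)$ whose periods are $(\nu,\alpha_i^\vee)$. Then $2\rho_M$ is the first Chern class of the flag manifold.

The commuting functions $a_{\varpi_i}$ have positive leading terms, and hence star logarithms. So we may put $a_\lambda=\exp_\star(-2sJ_\lambda)$ for all real $\lambda$, with $J_\lambda$ linear in $\lambda$. By (\ref{glob}), $h_\lambda=\hbar^{-1}\ad J_\lambda$.

\begin{prop}\label{class}
If $\pi$ is symplectic, the characteristic class of $\star$ is the vector $\theta$ of (\ref{theta}). Moreover,
\begin{gather}
\Tr(a_\lambda)=q^{-2(\theta,\lambda)}\,\frac{\sum_{w\in W}\det(w)\,q^{2(w(\theta+\rho_L),\lambda)}}{\prod_{\alpha\in R^+}(q^{(\lambda,\alpha)}-q^{-(\lambda,\alpha)})},\label{char}\\
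\Tr(1)=\prod_{\alpha\in R^+}\frac{(\theta+\rho_L,\alpha)}{(\rho,\alpha)}.\label{dim}
\end{gather}
\end{prop}
\emph{Proof.} We have $\Tr(a_\lambda)=d\,Z_+(\lambda)=d\,Z'_+(\lambda)$ for large real $\lambda_i$. With (\ref{exact}) and (\ref{d2}) this is (\ref{char}). The formula extends to all $\lambda$ by analyticity, and $\lambda\to0$ gives (\ref{dim}). By the denominator formula for $L$ it can be written as
\begin{equation}\label{loc}
\Tr(a_\lambda)=\sum_{w\in W/W_L}\frac{q^{-2(\theta-w\theta,\lambda)}}{\prod_{\alpha\in R_M}(q^{(\lambda,w\alpha)}-q^{-(\lambda,w\alpha)})}.
\end{equation}

Now use Theorem \ref{fed} to pass to a Fedosov product. We choose the connection to be trivial in an equivariant Darboux chart at each fixed point, and we choose $\omega_\hbar=\omega$ near these points. Near $wL$ the product is then the Moyal product, and $J_\lambda$ is the constant $J_\lambda(wL)$ plus the quadratic Hamiltonian.

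Let $w^{-1}\lambda$ be regular dominant. Then $a_\lambda^0$ has its only maximum at $wL$. As in (\ref{gauss}), $\Tr(a_{N\lambda})$ equals
\[
e^{-2sNJ_\lambda(wL)}\prod_{\alpha\in R_M}\big(q^{N(\lambda,w\alpha)}-q^{-N(\lambda,w\alpha)}\big)^{-1}
\]
up to terms of smaller exponential order in $N$. The dominant term of (\ref{loc}) is the one labelled by $w$. Comparing the two, we find $J_\lambda(wL)=\hbar(\theta-w\theta,\lambda)$. By linearity this holds for all $\lambda$.

The torus rotates $\Sigma_i$ with weight $\alpha_i$. Integrating $dJ=\iota_X\omega_\hbar$ from one pole of $\Sigma_i$ to the other gives
\[
\frac{(\lambda,\alpha_i)}{2\pi}\int_{\Sigma_i}\omega_\hbar=J_\lambda(s_{\alpha_i}L)-J_\lambda(o)=\hbar\,(\theta,\alpha_i^\vee)(\lambda,\alpha_i).
\]
Hence $[\omega_\hbar]/2\pi\hbar=\theta$.$\qquad\square$

\medskip
We now return to the explicit products of Section 2.
\begin{prop}\label{expl}
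For every $s>0$, the product $\star_\Lambda$ is symplectic and
\[
\theta=\Lambda+\rho_M=\frac{[\omega]}{2\pi\hbar}+\frac{c_1(M)}2,\qquad\Tr(1)=\prod_{\alpha\in R^+}\frac{(\Lambda+\rho,\alpha)}{(\rho,\alpha)}.
\]
\end{prop}
\emph{Proof.} Take a north pole as base point. The image of $\Phi$ is locally finite, so it maps equivariantly to $\A[\hbar^{-1}]$. The image of $K_{-2\mu}$ satisfies (\ref{glob}), and so equals $b^\mu a_\mu$ for a character $b$ with values in $\C((\hbar))^\times$.

By the calculation of $\langle\Phi\rangle$ above, the central element $\Phi(\sum v_j^*\otimes K_{2\rho}v_j)$ acts in lowest weight $-\Lambda$ by $\tr_{V_\mu}K_{2(\Lambda+\rho)}$. Integrating its image and using (\ref{int}), we get
\[
t^\mu n_\mu(x)=\tr_{V_\mu}K_{2(\Lambda+\rho)},\qquad t^\mu=b^\mu q^{2(\mu,\rho_L)} .
\]
Apply Weyl's formula to both sides. The denominator on the left is nonzero, because $d\neq0$. The numerator on the right contains $|W|$ distinct characters $\lambda\mapsto q^{2(w(\Lambda+\rho),\lambda)}$. By linear independence of characters, these are the functions $\lambda\mapsto t^\lambda x^{\lambda-w\lambda}$ in some order.

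In particular all $y_i$ are positive. By (\ref{lead}), $a_\rho^0>0$ on $M$, so $\pi$ is symplectic. We may now write $t^\lambda x^{\lambda-w\lambda}=t_1^\lambda\,q^{2(\theta+\rho_L,w\lambda)}$, where the character $t_1$ has positive leading terms. The product over $W$ gives $t_1^{|W|}=1$, so $t_1=1$.

Thus $\theta+\rho_L=w(\Lambda+\rho)$ for some $w$. The leading terms of $\theta$ and $\Lambda$ are both dominant, so they agree and $w\in W_L$. Projecting to the orthogonal complement of $R_L$ gives $\theta=\Lambda+\rho_M$. The rest follows from Proposition \ref{class}.$\qquad\square$

\medskip
For $S^2$ with $(\eta,\alpha^\vee)=r$ this gives $\Tr(1)=1+r/\hbar$ for every $q$, and
\[
\Tr(f)=\frac{1-q^{-2(1+r/\hbar)}}{q-q^{-1}}\int f\star a_\rho^{-1}\,dm .
\]
As $s\to0$ the prefactor tends to $1+r/\hbar$, the value found in \cite{MS}.

Our last statement is a quantum version of the symplectomorphism between dressing orbits and coadjoint orbits \cite{GW,Al}.
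\begin{prop}
There is a diffeomorphism of $M$, isotopic to the identity, which takes $\star_\Lambda$ to a product equivalent to the invariant Alekseev--Lachowska product of the orbit through $\eta$.
\end{prop}
\emph{Proof.} We use the coefficients $b_\alpha$ and $\gamma$ of the appendix. Let $\alpha\in R_M$. The Hamiltonian flow of $\log a_\rho^0$ rotates the sphere $SU(2)_\alpha o$ with opposite weights at its two poles. By (\ref{circle}) and (\ref{fix}) this means
\[
(b_\alpha+\gamma)(y^\alpha-1)=-(b_\alpha-\gamma)(1/y^\alpha-1).
\]
Since $y^\alpha=e^{-2s(\eta,\alpha)}$, we get $b_\alpha=\gamma\coth(s(\eta,\alpha))$. As $\gamma$ is proportional to $s$, the bivector $\pi$ depends smoothly on $s\ge0$. At $s=0$ it is invariant and nondegenerate.

By Proposition \ref{expl} the corresponding symplectic forms all have class $2\pi\eta$. Moser's argument therefore gives an isotopy from $\omega$ to the form of the coadjoint orbit. The transported product has class $\Lambda+\rho_M$. By \cite{CN} so has the Alekseev--Lachowska product for the positive polarization, and hence the two are equivalent.$\qquad\square$

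\section*{Appendix}
We show that $\pi$ is analytic and is nondegenerate at some fixed point. The description of $\pi$ that we use is the one in \cite{DGS,DO,Lu}.

Choose root vectors $X_\alpha$ with $(X_\alpha,X_{-\alpha})=1$. The first order term of $\Delta-\Delta^{op}$ is the coboundary of a multiple of $\sum_{\alpha\in R}\operatorname{sgn}(\alpha)X_\alpha\otimes X_{-\alpha}$. So equivariance says, to first order, that
\begin{gather*}
\pi(gL)=g_*(\mathbf b+\mathrm{Ad}_{g^{-1}}\mathbf r),\\
\mathbf r=\gamma\sum_{\alpha\in R}\operatorname{sgn}(\alpha)X_\alpha\otimes X_{-\alpha},\qquad
\mathbf b=\sum_{\alpha\notin R_L}b_\alpha X_\alpha\otimes X_{-\alpha}.
\end{gather*}
Here $\gamma$ is a fixed nonzero multiple of $s$, the tensor $\mathbf b$ is $L$-invariant, and $b_{-\alpha}=-b_\alpha$. In particular $\pi$ is analytic. At $wL$ its coefficients, translated back to $o$, are
\begin{equation}\label{fix}
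b_\alpha+\gamma\operatorname{sgn}(w\alpha),\qquad\alpha\notin R_L .
\end{equation}

Invariance under $L$ gives $b_\alpha=b_\beta$ when $\alpha-\beta\in R_L$. The Jacobi identity says that the Schouten squares of $\mathbf b$ and $\mathbf r$ agree modulo the Lie algebra of $L$. For roots outside $R_L$ with $\alpha+\beta+\delta=0$, the coefficient of $X_\alpha\wedge X_\beta\wedge X_\delta$ gives
\begin{equation}\label{jac}
b_\alpha b_\beta+b_\beta b_\delta+b_\delta b_\alpha=-\gamma^2 .
\end{equation}

Let $D=\{\alpha\notin R_L:b_\alpha=-\gamma\}$. This set is disjoint from $-D$. Suppose that $\alpha,\beta\in D$ and that $\alpha+\beta$ is a root. Then $\alpha+\beta\notin R_L$, since otherwise $b_\alpha=b_{-\beta}=\gamma$. Equation (\ref{jac}) now gives $\alpha+\beta\in D$, so $D$ is closed.

A closed set of roots disjoint from its negative lies in some positive system \cite[VI.1.7]{Bou}. We can therefore choose $w$ with $wD\subset-R^+$. None of the numbers (\ref{fix}) then vanishes, and $\pi$ is nondegenerate at $wL$.

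\end{document}
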